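\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sD}{\mathscr{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\reals}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Constant weight codes with few distances]{On the size of constant weight codes with few distances and polynomial length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximum size of binary codes of length $n$ and constant weight $w$ with $s$ distances. The classical answer is the Deza--Erd\H{o}s--Frankl theorem, which applies for $n\ge 2^ww^3$. We prove this theorem, including its structural part, for $n\ge 12w^{7s}$, which is polynomial in the weight for every fixed $s$. When only the number of distances is prescribed, we show that the maximum size equals $\binom{n-w+s}{s}$ for all $w>s$ and $n\ge 100sw^2$, and we describe the codes of nearly maximum size. This establishes a conjecture of Barg, Glazyrin, Kao, Lai, Tseng, and Yu with a threshold quadratic in $w$, an order that cannot be lowered for $s=1$.
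\end{abstract}

\maketitle

\section{Introduction}

The Johnson space $\cJ^{n,w}$ consists of the binary vectors of length $n$ and weight $w$. We identify a vector with its support, a $w$-subset of $[n]=\{1,\dots,n\}$, so that the distance between $A$ and $B$ is $w-|A\cap B|$. Let $\sD=\{d_1<\dots<d_s\}$ be a subset of $[w]$. A code $C\subset\cJ^{n,w}$ in which all distances between distinct codewords lie in $\sD$ is called an \emph{$s$-code} with distance set $\sD$. We write $A(\cJ^{n,w},\sD)$ for the largest size of such a code, and $A(\cJ^{n,w},s)$ for the maximum of this quantity over all $\sD$ of size $s$. For example, the $w$-sets that contain a fixed set of size $w-s$ form an $s$-code of size $\binom{n-w+s}{s}$ with distances $1,\dots,s$. We call this code a \emph{star}.

Bounds on codes with few distances go back to Delsarte \cite{D73} and to Ray-Chaudhuri and Wilson \cite{RW75}, who showed that $A(\cJ^{n,w},s)\le\binom ns$. Exact values for small parameters were found in \cite{BM11,MN11}. Barg, Glazyrin, Kao, Lai, Tseng, and Yu \cite{BGK24} solved the two-distance problem in the binary Hamming space; three distances were recently handled in \cite{DHY26}, and \cite{DGL25} treats fixed distance sets. In the Johnson space, the authors of \cite{BGK24} used linear programming to prove that stars are optimal for all but small $n$ in a number of cases with $w\le7$ and $s\le4$. They also proved it for $s=w-1$, and they conjectured that
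\begin{equation}\label{eq:conj}
A(\cJ^{n,w},s)=\binom{n-w+s}{s}\quad\text{for all } w>s>0 \text{ and } n\ge n_0(w,s).
\end{equation}
They observed that their approach already fails for $w=7$, $s=2$.

In extremal set theory the same objects are known as uniform families with restricted intersections. For $\sD=\{1,\dots,s\}$ the problem is that of Erd\H{o}s, Ko, and Rado \cite{EKR61}, and stars are optimal for $n\ge(s+1)(w-s+1)$ by Wilson's theorem \cite{W84}. For arbitrary $\sD$ the main result is the theorem of Deza, Erd\H{o}s, and Frankl \cite{DEF78}. In the form given in \cite[Theorem 18.1]{FT18}, it states that
\begin{equation}\label{eq:DEF}
A(\cJ^{n,w},\sD)\le\prod_{i=1}^s\frac{n-w+d_i}{d_i}
\end{equation}
for $n\ge2^ww^3$, and that in a code of size at least $2^ww^2n^{s-1}$ all codewords share $w-d_s$ coordinates. The distances of a large code must also satisfy a chain of divisibility conditions. Equality in \eqref{eq:DEF} holds for stars and for Steiner systems, among other codes. This theorem was the origin of the delta-system method; see the survey \cite{K25}.

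The product in \eqref{eq:DEF} is largest when $d_i=i$, so \eqref{eq:conj} does hold with $n_0=2^ww^3$. The real question, for both \eqref{eq:conj} and \eqref{eq:DEF}, is therefore the range of lengths. For $s=1$, Deza's theorem \cite{Dez74} gives a range that is polynomial in $w$. To our knowledge, the thresholds available for general $w$ have remained exponential, even for $s=2$. Our first main result removes the exponential dependence.

\begin{theorem}\label{thm:DEF}
Let $w\ge2$ and let $C\subset\cJ^{n,w}$ be an $s$-code with distance set $\{d_1<\dots<d_s\}$.

\noindent(a) If $|C|>12w^{6s}n^{s-1}$, then there is a set of size $w-d_s$ contained in every codeword.

\noindent(b) If $|C|>12w^{6s}n^{s-1}$, then $(d_s-d_{s-1})\mid(d_{s-1}-d_{s-2})\mid\dots\mid(d_2-d_1)\mid d_1$.

\noindent(c) If $n\ge12w^{7s}$, then $|C|\le\prod_{i=1}^s\frac{n-w+d_i}{d_i}$.
\end{theorem}

The factor $2^w$ in the classical proof comes from listing the possible intersections of a codeword with a fixed set. We avoid this step by means of a spectral estimate, which shows that few sets of coordinates are contained in many codewords. For the problem \eqref{eq:conj} a second argument gives a much smaller threshold, polynomial in $w$ and $s$ together.

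\begin{theorem}\label{thm:star}
Let $w>s\ge1$ and $n\ge100sw^2$. Every $s$-code $C\subset\cJ^{n,w}$ with $|C|\ge(1-\frac1{20s})\binom ns$ is contained in a star. Consequently,
\[
A(\cJ^{n,w},s)=\binom{n-w+s}{s},
\]
and stars are the only $s$-codes of this size.
\end{theorem}

The idea is that a code whose size is close to $\binom ns$ cannot be split into two large parts by a subcube of small codimension. We deduce this from a Poincar\'e inequality for matrices. The results are summarized in Table~\ref{table}.

\begin{table}[h]
\caption{Ranges of validity}\label{table}
{\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Statement & From \cite{DEF78,FT18} & This paper & Thm.\\
\hline
$w-d_s$ common coordinates & $|C|\ge2^ww^2n^{s-1}$ & $|C|>12w^{6s}n^{s-1}$ & \ref{thm:DEF}(a)\\
Bound \eqref{eq:DEF} & $n\ge2^ww^3$ & $n\ge12w^{7s}$ & \ref{thm:DEF}(c)\\
Equality \eqref{eq:conj} & $n\ge2^ww^3$ & $n\ge100sw^2$ & \ref{thm:star}\\
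\hline
\end{tabular}}
\end{table}

\begin{remark}
Suppose that a projective plane of order $w-1$ exists. Its $w^2-w+1$ lines form a $1$-code that is larger than a star for $w^2-w+1\le n<w^2$. Thus for $s=1$ the threshold in Theorem~\ref{thm:star} has the right order. We do not know the right order for $s\ge2$, and our results do not replace the small thresholds found in \cite{BGK24} for $w\le7$. Theorem~\ref{thm:DEF} improves on the classical range when $s$ is less than about $w/(7\log_2w)$.
\end{remark}

Recall that a \emph{sunflower} with center $K$ is a family of sets any two of which intersect exactly in $K$. The main step towards Theorem~\ref{thm:DEF} is a bound on $s$-codes without large sunflowers. The bounds of this kind in \cite{H16,C23} do not depend on $n$, but they are exponential in $w$. Ours is polynomial in $w$ and contains a factor $\binom n{s-1}$. We expect that this factor can be dropped.

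\begin{conjecture}\label{conj:sun}
There is an absolute constant $c$ such that every $s$-code of weight $w\ge2$ with more than $w^{cs}$ codewords contains a sunflower with $w+1$ members.
\end{conjecture}

By Remark~\ref{rmk:sun} below, this would give \eqref{eq:DEF} for all $s$ and all $n\ge2w^{c+1}$.

\section{The harmonic bound and its spectral form}

It is convenient to work with intersection sizes. For an $s$-code $C\subset\cJ^{n,w}$ with distance set $\sD$ put
\[
L=\{w-d:d\in\sD\}=\{l_1<\dots<l_s\},\qquad l_{s+1}=w.
\]
We will use the following bound many times. For $s=0$ it says that $|C|\le1$.

\begin{theorem}[\cite{RW75}]\label{thm:RW}
An $s$-code in $\cJ^{n,w}$ has at most $\binom ns$ codewords.
\end{theorem}

For $T\subset[n]$ let $C_T$ be the set of codewords containing $T$, let $\deg T=|C_T|$, and let $x_T\in\reals^C$ be the indicator function of $C_T$. We write $x_v$ for $x_{\{v\}}$. The space $\reals^C$ carries the standard inner product, and functions on $C$ are multiplied pointwise. We have
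\begin{equation}\label{eq:binom}
\sum_{|T|=k}x_T(A)x_T(B)=\binom{|A\cap B|}{k}.
\end{equation}
Let $V$ be the span of all $x_S$ with $|S|\le s-1$, and let $\Pi$ be the orthogonal projection onto $V^\perp$. Since
\[
\sum_{T\supset S,\ |T|=s-1}x_T=\binom{w-|S|}{s-1-|S|}x_S,
\]
the space $V$ is spanned by the $x_S$ with $|S|=s-1$ and $\deg S>0$. In particular, $\dim V\le\binom n{s-1}$.

The next lemma is the matrix identity behind the standard proofs of Theorem~\ref{thm:RW} (see \cite{RW75,FW81}), restricted to $V^\perp$.

\begin{lemma}\label{lem:frame}
For $s\le k\le w$ there is a number $\theta_k\le w^k$ such that
\[
\sum_{|T|=k}\langle y,x_T\rangle^2=\theta_k\|y\|^2\quad\text{for all }y\in V^\perp.
\]
Moreover, $\theta_s=d_1\cdots d_s/s!$.
\end{lemma}

\begin{proof}
Let $p$ be the polynomial of degree less than $s$ that agrees with $\varphi(t)=\binom tk$ on $L$, and put $\theta_k=\varphi(w)-p(w)$. For $A,B\in C$ we have
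\[
\binom{|A\cap B|}{k}=\theta_k\delta_{A,B}+p(|A\cap B|).
\]
Expanding $p$ in the polynomials $\binom tj$, $j<s$, and using \eqref{eq:binom}, we see that the columns of the matrix $(p(|A\cap B|))$ lie in $V$. The identity follows by evaluating both quadratic forms at $y$.

By the error formula for interpolation, $\theta_k=\varphi^{(s)}(\xi)\,d_1\cdots d_s/s!$ for some $\xi\in[0,w]$. The number $k!\,\varphi^{(s)}(\xi)$ is a sum of $k!/(k-s)!$ products of $k-s$ factors of the form $\xi-i$ with $0\le i<k$. Hence $|\varphi^{(s)}(\xi)|\le w^{k-s}$, and $\varphi^{(s)}(\xi)=1$ if $k=s$.
\end{proof}

\section{Codes with prescribed distances: A proof of Theorem \ref{thm:DEF}}

The proof has three parts. We first bound the number of sets of large degree, and then use this bound to treat codes without large sunflowers. The last part reduces an arbitrary code to codes of that kind.

\subsection{Sets of large degree}
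Deza \cite{Dez74} showed that in an equidistant code every coordinate belongs either to few codewords or to nearly all of them. The following lemma takes the place of this fact when there are $s$ distances.

\begin{lemma}\label{lem:heavy}
Let $C\subset\cJ^{n,w}$ be an $s$-code and let $s\le k\le w$. The number of $k$-sets $T$ with $\deg T\ge2w^k$ is at most $2\binom wk\dim V$.
\end{lemma}

\begin{proof}
Let $T$ be such a set and let $y=\Pi x_T$. By Lemma~\ref{lem:frame}, $\|y\|^4=\langle y,x_T\rangle^2\le w^k\|y\|^2$. Therefore $\|y\|^2\le w^k\le\frac12\deg T$. Since $\|x_T\|^2=\deg T$, for an orthonormal basis $z_1,z_2,\dots$ of $V$ we obtain
\[
\frac12\le\sum_i\frac{\langle z_i,x_T\rangle^2}{\deg T}\le\sum_i\sum_{A\in C_T}z_i(A)^2,
\]
where the second step is the Cauchy--Schwarz inequality. Now sum over $T$. Each codeword contains $\binom wk$ sets of size $k$, so the right-hand sides add up to at most $\binom wk\dim V$.
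\end{proof}

\subsection{Codes without large sunflowers}

\begin{theorem}\label{thm:sunflower}
Let $s\ge1$, $r\ge1$, and let $C\subset\cJ^{n,w}$ be an $s$-code that contains no sunflower with $r+1$ members. Then
\[
|C|\le M\binom n{s-1},\quad\text{where } M=32w^{6s-3}+8rw^{4s-1}.
\]
\end{theorem}

\begin{proof}
It suffices to show that if $C$ is nonempty, then $1\le\deg S\le M$ for some $(s-1)$-set $S$. Indeed, we can then delete the codewords containing $S$ and repeat, and no set $S$ is used twice.

\smallskip
\emph{Step 1: the choice of $S$.} Put $\Lambda=2w^{2s-1}$. Let $\Sigma$ be the collection of $(s-1)$-sets of positive degree, so that $\dim V\le|\Sigma|$. For $S\in\Sigma$ let $h(S)$ be the number of sets $U\subset[n]\setminus S$ with $1\le|U|\le s$ and $\deg(S\cup U)\ge\Lambda$. Sets with more than $w$ elements have degree zero. Applying Lemma~\ref{lem:heavy} with $k=s-1+i$ to the others, we find
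\[
\sum_{S\in\Sigma}h(S)\le\sum_{i=1}^s\binom{s-1+i}{i}\cdot2\binom w{s-1+i}|\Sigma|
\le2|\Sigma|\sum_{i=1}^s\frac{w^{s-1+i}}{i!}<2\Lambda|\Sigma|.
\]
Fix $S\in\Sigma$ with $h(S)<2\Lambda$. Let $\cU$ consist of the empty set and the sets $U$ counted by $h(S)$, and let $P=\{u:\{u\}\in\cU\}$. Then $|P|\le|\cU|\le2\Lambda$.

\smallskip
\emph{Step 2: discarding codewords.} Call $A\in C_S$ \emph{good} if every subset of $A\cap P$ of size at most $s$ belongs to $\cU$. If $A$ is not good, choose a minimal subset $U\subset A\cap P$ that violates this condition. Then $U$ is the union of a member of $\cU$ and a point of $P$, and $\deg(S\cup U)<\Lambda$. Hence at most $|\cU||P|\Lambda\le4\Lambda^3$ codewords of $C_S$ are not good.

Every point outside $S\cup P$ lies in fewer than $\Lambda$ codewords of $C_S$. Choosing greedily, we obtain a set $C'$ of good codewords, no two of which meet outside $S\cup P$, such that
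\begin{equation}\label{eq:greedy}
\deg S\le4\Lambda^3+w\Lambda|C'|.
\end{equation}

\smallskip
\emph{Step 3: counting traces.} The codewords of $C'$ with a given trace $A\cap P$ form a sunflower, so there are at most $r$ of them. Let $Z_1,\dots,Z_m$ be the distinct traces, listed in nondecreasing order of size. For $i\ne j$ the number $|Z_i\cap Z_j|$ belongs to $L'=\{l-s+1:l\in L\}$. We bound $m$ as in Babai's proof \cite{B88} of the Frankl--Wilson inequality \cite{FW81}. For $Z\subset P$ put
\[
p_i(Z)=\prod_{l\in L',\ l<|Z_i|}\bigl(|Z\cap Z_i|-l\bigr).
\]
Then $p_i(Z_i)\ne0$, while $p_i(Z_j)=0$ for $j<i$ because $|Z_j\cap Z_i|<|Z_i|$. So $p_1,\dots,p_m$ are linearly independent. Each $p_i$ is a linear combination of the indicator functions of the conditions $Z\supset U$, where $U\subset Z_i$ and $|U|\le s$. All these sets $U$ lie in $\cU$, since the codewords of $C'$ are good. Therefore $m\le2\Lambda$ and $|C'|\le2r\Lambda$. Now \eqref{eq:greedy} gives $\deg S\le4\Lambda^3+2rw\Lambda^2=M$.
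\end{proof}

\subsection{Reduction to cores}
The arguments in this subsection follow the delta-system method of \cite{DEF78,F78}. The new input is Theorem~\ref{thm:sunflower}.

Call a set $K\subset[n]$ a \emph{core} of $C$ if for every $B\subset[n]$ with $|B|\le w$ there is a codeword $A$ such that $K\subset A$ and $A\cap B\subset K$. Every codeword is a core, and every core is contained in a codeword.

\begin{lemma}\label{lem:cores}
(a) Distinct cores $K,K'$ satisfy $|K\cap K'|\in L$.

\noindent(b) The size of a core is one of the numbers $l_1,\dots,l_{s+1}$.

\noindent(c) If $w+1$ cores form a sunflower, then its center is a core.
\end{lemma}

\begin{proof}
(a) Choose a codeword $A\supset K$ with $A\cap K'\subset K$, and then a codeword $A'\supset K'$ with $A'\cap A\subset K'$. We have $A\cap A'=K\cap K'$. If $A=A'$, then $K=K'=A$, which is excluded.

(b) If a core $K$ is not a codeword, apply (a) to $K$ and a codeword containing it.

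(c) Let $K$ be the center and let $|B|\le w$. Some member $K'$ of the sunflower satisfies $K'\cap B\subset K$. A codeword $A\supset K'$ with $A\cap B\subset K'$ then has $A\cap B\subset K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DEF}]
(a) Note that $w-d_s=l_1$. By Lemma~\ref{lem:cores}(a), a core of size $l_1$ is contained in every codeword. Suppose that there is no such core. For $1\le j\le s$ let $\cK_j$ be the family of cores of size $l_{j+1}$ that contain no smaller core. Every codeword contains a member of some $\cK_j$.

By Lemma~\ref{lem:cores}(a), $\cK_j$ is a $j$-code of weight $l_{j+1}\le w$. By Lemma~\ref{lem:cores}(c), it contains no sunflower with $w+1$ members. Since $w\ge2$, Theorem~\ref{thm:sunflower} gives
\[
|\cK_j|\le(32w^{6j-3}+8w^{4j})\binom n{j-1}\le6w^{6s}\binom n{j-1}.
\]
For $K\in\cK_j$ the code $C_K$ has its intersection sizes in $\{l_{j+1},\dots,l_s\}$, so $|C_K|\le\binom n{s-j}$. Thus
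\[
|C|\le6w^{6s}\sum_{j=1}^s\binom n{j-1}\binom n{s-j}=6w^{6s}\binom{2n}{s-1}\le12w^{6s}n^{s-1},
\]
contrary to the assumption.

\smallskip
(b) We have to show that $(l_2-l_1)\mid(l_3-l_2)\mid\dots\mid(l_{s+1}-l_s)$. We use induction on $s$, the case $s=1$ being empty. Let $s\ge2$ and let $K$ be the set given by (a). As long as some point outside $K$ has positive degree not exceeding $12w^{6s-6}n^{s-2}$, delete all codewords that contain it. The remaining code $C'$ has more than $12(w^{6s}-w^{6s-6})n^{s-1}>\binom n{s-1}$ codewords. By Theorem~\ref{thm:RW}, all of $l_1,\dots,l_s$ occur as intersection sizes in $C'$.

Let $v\notin K$ be a point of some codeword of $C'$. The code $C'_{\{v\}}$ has its intersection sizes in $\{l_2,\dots,l_s\}$ and has more than $12w^{6(s-1)}n^{s-2}$ codewords. The induction hypothesis gives $(l_3-l_2)\mid\dots\mid(l_{s+1}-l_s)$. Let $K_v$ be the intersection of all codewords of $C'_{\{v\}}$. Part (a) gives $|K_v|\ge l_2$. Equality holds because $l_2$ occurs in $C'_{\{v\}}$, again by Theorem~\ref{thm:RW}.

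If $u\in K_v\setminus K$, then $K_u\subset K_v$ and hence $K_u=K_v$. So any two of the sets $K_v\setminus K$ are equal or disjoint, and each codeword of $C'$ is the union of $K$ and some of these sets. It follows that $l_2-l_1$ divides $l_i-l_1$ for all $i\le s+1$. In particular, it divides $l_3-l_2$.

\smallskip
(c) The bound can be written as $\prod_{i=1}^s\frac{n-l_i}{w-l_i}$, and it is trivial for $s=0$. Let $s\ge1$. Each factor is at least $n/w$, and $(n/w)^s\ge12w^{6s}n^{s-1}$. We may therefore assume that (a) applies and yields a set $K$. For $v\notin K$ the code $C_{\{v\}}$ has its intersection sizes in $\{l_2,\dots,l_s\}$. By induction on $s$,
\[
(w-l_1)|C|=\sum_{v\notin K}|C_{\{v\}}|\le(n-l_1)\prod_{i=2}^s\frac{n-l_i}{w-l_i}.\qedhere
\]
\end{proof}

Part (a) also applies to the Hamming space $\cH_q^n$ over a large alphabet.

\begin{corollary}
Let $n\ge2$, $1\le s\le n$, and $q\ge12n^{7s}$. The maximum size of a code in $\cH_q^n$ with at most $s$ distances is $q^s$.
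\end{corollary}

\begin{proof}
Fixing $n-s$ coordinates gives a code of size $q^s$. The map $x\mapsto\{(i,x_i):i\in[n]\}$ embeds $\cH_q^n$ isometrically into $\cJ^{qn,n}$. Suppose that $C$ has distance set $\{d_1<\dots<d_s\}$ and $|C|>q^s\ge12n^{6s}(qn)^{s-1}$. By Theorem~\ref{thm:DEF}(a), all codewords agree in $n-d_s$ coordinates. Split $C$ into $q$ parts according to the symbol in one further coordinate. The distance $d_s$ does not occur within a part, so by induction on $s$ each part has at most $q^{s-1}$ codewords. This is a contradiction.
\end{proof}

\begin{remark}\label{rmk:sun}
Assume Conjecture~\ref{conj:sun}, and argue by induction on $s$ as in part (c). If there is no core of size $l_1$, the proof of part (a) gives $|C|\le\sum_{j\ge1}w^{cj}\prod_{i>j}\frac{n-l_i}{w-l_i}$. For $n\ge2w^{c+1}$ the $j$th term is at most $2^{-j}$ times the right-hand side of \eqref{eq:DEF}. So the conjecture implies \eqref{eq:DEF} in this range.
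\end{remark}

\section{The maximum size of $s$-codes: A proof of Theorem \ref{thm:star}}

Throughout this section $1\le s<n$ and $b=\binom n{s-1}$. The Frobenius norm of a matrix is denoted by $\|\cdot\|$. A matrix is called a \emph{contraction} if its operator norm is at most $1$.

\subsection{A Poincar\'e inequality for matrices}
Let $W_k$ be the Euclidean space with orthonormal basis $e_T$ indexed by the $k$-subsets of $[n]$. For $v\in[n]$ define $a_v:W_{s-1}\to W_s$ by $a_ve_S=e_{S\cup\{v\}}$ if $v\notin S$, and $a_ve_S=0$ otherwise. With $\kappa=n-s+1$ we have
\begin{equation}\label{eq:updown}
\sum_va_v^\top a_v=\kappa I,\qquad\sum_va_va_v^\top=sI.
\end{equation}
The following lemma says that a contraction which nearly preserves the joint range of the $a_v$ is close to a scalar. It is a matrix counterpart of the spectral gap of the Johnson graph.

\begin{lemma}\label{lem:poincare}
Let $G$ be a contraction of $W_s$ and let $\lambda=\tr G/\binom ns$. For every linear map $X$ of $W_{s-1}$,
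\[
\|G-\lambda I\|^2\le\sum_v\|a_v-Ga_vX\|^2.
\]
\end{lemma}

\begin{proof}
Let $Y$ and $Z$ be the maps $W_{s-1}\to W_s^{\oplus n}$ with components $\kappa^{-1/2}a_v$ and $\kappa^{-1/2}Ga_v$, respectively. By \eqref{eq:updown}, $Y$ is an isometry and $Z$ is a contraction. Let $Q$ and $Q'$ be the orthogonal projections onto their ranges. Then $Q=YY^\top$ and $\rk Q'\le b=\rk Q$, so
\begin{align*}
\|Y-ZX\|^2&\ge\|(I-Q')Y\|^2=b-\tr QQ'\ge\rk Q'-\tr QQ'\\
&=\|(I-Q)Q'\|^2\ge\|(I-Q)Z\|^2=\|Z\|^2-\|Y^\top Z\|^2.
\end{align*}
Put $\Gamma(G)=\sum_va_v^\top Ga_v$ and $G_0=G-\lambda I$. By \eqref{eq:updown}, $\Gamma(I)=\kappa I$ and $\tr\Gamma(G_0)=s\tr G_0=0$. Multiplying the last display by $\kappa$ and using $s\binom ns=\kappa b$, we obtain
\[
\sum_v\|a_v-Ga_vX\|^2\ge s\|G\|^2-\kappa^{-1}\|\Gamma(G)\|^2=s\|G_0\|^2-\kappa^{-1}\|\Gamma(G_0)\|^2.
\]
It remains to show that $\|\Gamma(G_0)\|^2\le(s-1)\kappa\|G_0\|^2$. The entries of $\Gamma(G_0)$ are
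\[
\Gamma(G_0)(S,S')=\sum_{v\notin S\cup S'}G_0(S\cup\{v\},S'\cup\{v\}),
\]
so the diagonal and off-diagonal parts can be treated separately.

Each sum has at most $\kappa$ terms, and an entry $G_0(T,T')$ with $T\ne T'$ occurs in $|T\cap T'|\le s-1$ of them. The Cauchy--Schwarz inequality gives the required bound for the off-diagonal part.

Let $z\in W_s$ be the diagonal of $G_0$; its entries sum to zero. The diagonal of $\Gamma(G_0)$ has squared norm $s\|z\|^2+z^\top Nz$, where $N$ is the adjacency matrix of the Johnson graph on $s$-sets. The second largest eigenvalue of $N$ is $(s-1)(n-s-1)-1$ \cite[Sec.~9.1]{BCN89}. Hence this squared norm is at most $(s-1)(n-s)\|z\|^2$, as needed.
\end{proof}

\subsection{Splitting a code by a subcube}
The next theorem holds for all lengths and weights.

\begin{theorem}\label{thm:subcube}
Let $C\subset\cJ^{n,w}$ be a nonempty $s$-code of size $\binom ns-\Delta$. Prescribe the values of $m$ coordinates, let $C_0$ be the set of codewords that take these values, and let $C_1=C\setminus C_0$. Then
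\[
\frac{|C_0||C_1|}{|C|}\le s\Delta+(4mw+2s+16)\binom n{s-1}.
\]
\end{theorem}

\begin{proof}
Let $\psi(A)$ be the number of prescribed coordinates in which $A$ has the wrong value, and let $g=1-2\psi$. Then $g=g_0+\sum_ug_ux_u$, where $g_u=\pm2$ on the prescribed coordinates and $g_u=0$ elsewhere. The function $f=1/g$ equals $1$ on $C_0$ and takes values in $[-1,0)$ on $C_1$. We also write $f$ for the operator of multiplication by $f$, which is a contraction.

Put $\theta=\theta_s$ and define $E:W_s\to\reals^C$ by $Ee_T=\theta^{-1/2}\Pi x_T$. Lemma~\ref{lem:frame} says that $EE^\top=\Pi$, so $E$ is a contraction. For $|S|=s-1$ and every $v$ we have
\begin{equation}\label{eq:Ea}
\Pi(x_vx_S)=\theta^{1/2}Ea_ve_S,
\end{equation}
both sides being zero if $v\in S$. Let $\Pi'$ be the orthogonal projection onto $(V+fV)^\perp$. Then $\rk(I-\Pi')\le2b$, $\Pi'\Pi=\Pi'$, and $\Pi'f=\Pi'f\Pi$. Define
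\[
\Omega=E^\top\Pi'E,\qquad G=E^\top\Pi'fE.
\]
The matrix $\Omega$ is an orthogonal projection of rank at least $|C|-2b$. The matrix $G$ is a contraction, and $\Omega G=G$.

\smallskip
\emph{Step 1: $G$ is close to a scalar.} For $|S|=s-1$ put $r_S=\Pi(gx_S)$. By \eqref{eq:Ea}, $r_S=\theta^{1/2}E\sum_ug_ua_ue_S$, and hence $\|r_S\|^2\le4m\theta$. Since $gx_S-r_S\in V$, there is a matrix $X$ such that
\[
gx_S=\sum_{|R|=s-1}X(R,S)\,x_R+r_S\quad\text{for all }S.
\]
Multiply this equation by $fx_v$ and apply $\theta^{-1/2}E^\top\Pi'$. Using $fg=1$ and \eqref{eq:Ea}, we get
\[
(\Omega a_v-Ga_vX)e_S=\theta^{-1/2}E^\top\Pi'f\,(x_vr_S).
\]
All codewords have weight $w$, so $\sum_v\|x_vr_S\|^2=w\|r_S\|^2$. Summing over $v$ and $S$ gives
\[
\sum_v\|\Omega a_v-Ga_vX\|^2\le4mwb.
\]
By \eqref{eq:updown}, $\sum_v\|(I-\Omega)a_v\|^2=s\rk(I-\Omega)\le s(\Delta+2b)$. The matrices $\Omega a_v-Ga_vX$ and $(I-\Omega)a_v$ have orthogonal ranges, and their sum is $a_v-Ga_vX$. Lemma~\ref{lem:poincare} now shows that for some $\lambda\in[-1,1]$,
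\begin{equation}\label{eq:upper}
\|G-\lambda I\|^2\le s\Delta+(4mw+2s)b.
\end{equation}

\smallskip
\emph{Step 2: $f$ is close to a constant.} Let $F$ be the diagonal matrix with entries $f(A)-\lambda$, all of which lie in $[-2,2]$. We have $\Pi'E(G-\lambda I)E^\top\Pi'=\Pi'F\Pi'$. Therefore
\[
\|G-\lambda I\|^2\ge\|\Pi'F\Pi'\|^2\ge\|F\|^2-2\|(I-\Pi')F\|^2\ge\|F\|^2-16b.
\]
Finally,
\[
\|F\|^2\ge\frac1{|C|}\sum_{A\in C_0,\,B\in C_1}(f(A)-f(B))^2\ge\frac{|C_0||C_1|}{|C|}.
\]
Together with \eqref{eq:upper}, these inequalities prove the theorem.
\end{proof}

\begin{remark}
The term $mw$ has the right order for $s=1$. For the lines of a projective plane we have $\Delta=0$. If $C_0$ consists of the lines that avoid $m$ given collinear points, where $1\le m\le w/2$, then $|C_0||C_1|/|C|$ is of order $mw$.
\end{remark}

\subsection{Codes of nearly maximum size}
Theorem~\ref{thm:subcube} provides a center for the code. The count around this center, which loses a factor $s/(s+1)$ unless $\sD=\{1,\dots,s\}$, is of the same kind as in \cite{DEF78,DGL25}.

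\begin{proof}[Proof of Theorem \ref{thm:star}]
By assumption $\Delta\le\frac1{20s}\binom ns$. We also have
\begin{equation}\label{eq:b}
b=\frac s{n-s+1}\binom ns\le\frac1{99w^2}\binom ns.
\end{equation}
For $m\le2w$ we have $4mw+2s+16\le12.5w^2$, because $w\ge2$ and $s<w$. Theorem~\ref{thm:subcube} then shows that the fraction $\pi$ of codewords with prescribed values in $m\le2w$ coordinates satisfies
\[
\pi(1-\pi)\le\frac{20}{19}\Bigl(\frac1{20}+\frac{12.5}{99}\Bigr)<\frac3{16}.
\]
Thus $\pi<\frac14$ or $\pi>\frac34$.

Let $K$ be the set of coordinates that belong to more than half of the codewords, so that $|K|<2w$. Let $\pi(U)$ be the fraction of codewords $B$ with $B\cap U=K\cap U$. We claim that
\begin{equation}\label{eq:center}
\pi(U)>\tfrac34\quad\text{whenever }|U|\le2w.
\end{equation}
For a single coordinate $\pi(U)\ge\frac12$, and so $\pi(U)>\frac34$. Adding one coordinate to $U$ therefore lowers $\pi(U)$ by less than $\frac14$, which is too little to pass from above $\frac34$ to below $\frac14$. The claim follows by induction on $|U|$.

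Taking $U=K$, we see that more than $\frac34$ of the codewords contain $K$, and in particular $|K|\le w$. Put $k(A)=|A\triangle K|$, which is at most $2w$, and let $d=d_s$. The sets $A\triangle K$ with $k(A)=k$ form a code $C^{(k)}$ of weight $k$ with distances in $\sD\cap[k]$. For $k<d$ this code has at most $s-1$ distances, so $|C^{(k)}|\le b$. Hence at most $wb$ codewords have $k(A)<d$, and $wb<\frac12|C|$ by \eqref{eq:b}.

Let $A$ be any codeword. By \eqref{eq:center} with $U=A\triangle K$, there is a codeword $B$ such that $k(B)\ge d$ and $B\triangle K$ is disjoint from $A\triangle K$. Then $k(A)+k(B)=|A\triangle B|\le2d$. Thus
\begin{equation}\label{eq:radius}
k(A)\le d\quad\text{for all }A\in C.
\end{equation}

Two members of $C^{(d)}$ with a common point are at distance less than $d$. Deleting that point and applying Theorem~\ref{thm:RW}, we see that every point lies in at most $\binom{n-1}{s-1}$ members of $C^{(d)}$. Therefore
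\[
|C|\le\frac nd\binom{n-1}{s-1}+wb\le\Bigl(\frac sd+\frac1{99(s+1)}\Bigr)\binom ns.
\]
If $d\ge s+1$, this gives $\Delta\ge\frac{98}{99(s+1)}\binom ns>\frac1{20s}\binom ns$, a contradiction. So $d=s$.

More than half of the codewords have $k(A)=s$, and more than $\frac34$ of them contain $K$. Some codeword has both properties, whence $|K|=w-s$. Every codeword $A$ then has $|A\setminus K|\ge s$, and \eqref{eq:radius} forces $K\subset A$. This proves that $C$ is contained in a star.

It remains to note that the size of a star satisfies
\[
\binom{n-w+s}s\ge\binom ns-(w-s)\binom{n-1}{s-1}\ge\Bigl(1-\frac{sw}n\Bigr)\binom ns\ge\Bigl(1-\frac1{20s}\Bigr)\binom ns.
\]
The first assertion therefore applies to every $s$-code that is at least as large as a star.
\end{proof}

\end{document}
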